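\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\osc}{Osc}

\title[Sobolev algebras]{Sobolev algebras through heat kernel oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernicot, Coulhon and Frey gave four sets of conditions under which the space
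$\dot L^p_\alpha\cap L^\infty$ of a doubling Dirichlet space is closed under
multiplication. We give a short proof of all four statements. The defect in the
Leibniz rule for $\cL^{\alpha/2}$ is an explicit integral of differences against
the heat kernel. We bound it with the maximal theorem, a geometric series and
H\"older's inequality, starting from one smoothing estimate for the semigroup.
No paraproducts, Littlewood--Paley inequalities, Carleson measures or
extrapolation theorems are needed. The proof also yields a larger range of
exponents.
\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

The study of products in Bessel potential spaces goes back to Strichartz
\cite{St}, who showed that $L^p_\alpha(\R^n)$ is closed under multiplication when
$1<p<+\infty$ and $\alpha p>n$. Kato and Ponce \cite{KP} removed the last
restriction by intersecting with $L^\infty$, and Gulisashvili and Kon \cite{GK}
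did the same for the homogeneous spaces. The corresponding Leibniz inequalities
are a basic means of estimating nonlinear terms in PDEs.

Two methods have been carried over to other geometries. The first describes the
Sobolev norm by a quadratic functional of differences. It was used on Lie groups
and manifolds by Coulhon, Russ and Tardivel-Nachef \cite{CRT}, and then by Badr,
Bernicot and Russ \cite{BBR}. The second decomposes a product into paraproducts.
It allowed Bernicot, Coulhon and Frey \cite{BCF} to dispense with Poincar\'e
inequalities and with bounds on the Riesz transform. Their main theorem is
Theorem~\ref{thm:BCF} below. Its proof combines square function estimates,
Carleson duality, off-diagonal bounds for an operator-valued kernel, two
extrapolation theorems and interpolation of analytic families. Bernicot and Frey
\cite{BF} later simplified the part that depends on gradient bounds alone, and
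extended it to $\alpha<\min(1,p_0/p)$, by applying the ``carr\'e du champ''
identity for $\cL$ to the resonant term of a paraproduct decomposition. Their
argument still uses square functions, tent spaces and imaginary powers of $\cL$,
as well as several results of \cite{BCF}.

The purpose of this paper is to prove the whole theorem by one elementary
argument. We use the ``carr\'e du champ'' identity for the nonlocal operator
$\cL^{\alpha/2}$ itself. Its remainder is quadratic in the differences
$f(x)-f(y)$. For bounded $f$, the $L^p$ norm of this remainder is controlled by a
Besov-type norm with an exponent $q$ strictly between $p$ and $2p$. In such a norm
the scales can be estimated one at a time and summed by the triangle inequality.
This is why no orthogonality between scales is needed.

Several ingredients have a history. In $\R^n$, D'Ancona \cite{DA} derived Leibniz
rules from the same identity, estimating the remainder by Littlewood--Paley
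$g^*_\lambda$ functions. The pointwise interpolation in
Section~\ref{sec:criterion} is Hedberg's device \cite{He}. The idea that an
$L^\infty$ bound lets one pass freely between Besov and Triebel--Lizorkin scales
was applied to Euclidean products and compositions by Brezis and Mironescu
\cite{BM}; see also Maz'ya and Shaposhnikova \cite{MS}. Besov seminorms built from
the heat kernel, and the interpolation of smoothing estimates for them, appear in
the work of Alonso-Ruiz et al.\ \cite{AR}.

\subsection{Dirichlet spaces and Sobolev spaces}

The framework is that of \cite{BCF}. The space $M$ is locally compact, separable
and metrisable, and $\mu$ is a Radon measure with full support. Functions are
real-valued. We fix a strongly local regular Dirichlet form $\cE$ on $L^2(M,\mu)$
with domain $\cF$. Its generator $\cL\geq0$ has domain $\cD$, and
$P_t:=e^{-t\cL}$ is a positive contraction on every $L^q$. We assume that the
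energy measures have densities $\Upsilon(f,g)$ (the ``carr\'e du champ''), so that
$\cE(f,g)=\int\Upsilon(f,g)\,d\mu$, and we put $|\nabla f|:=\Upsilon(f,f)^{1/2}$.
The intrinsic distance $d$ of $\cE$ is assumed to be a finite complete metric
inducing the topology of $M$. With $|E|:=\mu(E)$ and $V(x,r):=|B(x,r)|$, we assume
that for some $\nu>0$
\begin{equation}\label{VD}\tag{$V\!D_\nu$}
V(x,R)\lesssim (R/r)^\nu\,V(x,r),\qquad x\in M,\ 0<r\leq R.
\end{equation}
We then call $(M,d,\mu,\cE)$ a doubling Dirichlet space with a ``carr\'e du
champ''. Implicit constants may depend on the exponents and on the constants in
the assumptions, but never on functions, points, radii or times.

Let $0<\alpha<2$ and $1<p<+\infty$. On bounded functions, $\cL^{\alpha/2}$ is
understood in the weak sense. Put
\[
\cT:=\{\varphi\in\cD:\ \varphi,\cL\varphi\in L^1\cap L^\infty\}.
\]
Then $\cL^{\alpha/2}\cT\subset L^1$ (see Section~\ref{sec:frac}). Let $W$ be the
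space of those $f\in L^\infty$ for which there is $u\in L^p$ with
$\langle f,\cL^{\alpha/2}\varphi\rangle=\langle u,\varphi\rangle$ for all
$\varphi\in\cT$. We write $\cL^{\alpha/2}f:=u$ and $\|f\|_{p,\alpha}:=\|u\|_p$.

The homogeneous space $\dot L^p_\alpha$ is the completion of $W\cap\cC_0$ for
$\|\cdot\|_{p,\alpha}$, where $\cC_0$ denotes the continuous functions vanishing at
infinity. Its bounded elements are realised as functions in the following way:
$f\in W$ belongs to $\dot L^p_\alpha\cap L^\infty$ if there are
$f_n\in W\cap(\cC_0+\R)$ with
\begin{equation}\label{eq:approx}
\sup_n\|f_n\|_\infty<+\infty,\qquad f_n\to f\ \text{a.e.},\qquad
\|f_n-f\|_{p,\alpha}\to0 .
\end{equation}
One may instead complete for the norm $\|\cdot\|_{p,\alpha}+\|\cdot\|_\infty$, as in
\cite{BF}, or start from other test functions. The proof covers these conventions
too (Remark~\ref{rem:conventions}).

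\begin{definition}
Property $A(\alpha,p)$ means that whenever $f,g\in\dot L^p_\alpha\cap L^\infty$,
the product $fg$ lies in the same space and
\[
\|fg\|_{p,\alpha}\lesssim\|f\|_{p,\alpha}\|g\|_\infty+\|f\|_\infty\|g\|_{p,\alpha}.
\]
\end{definition}

\subsection{Heat kernel and regularity assumptions}

We always suppose that $P_t$ has a kernel $p_t$ with
\begin{equation}\label{DUE}\tag{$DU\!E$}
p_t(x,y)\lesssim V(x,\sqrt t)^{-1/2}\,V(y,\sqrt t)^{-1/2},
\qquad t>0,\ \text{a.e. }x,y\in M.
\end{equation}
Three further conditions will appear. The first is the gradient bound
\begin{equation}\tag{$G_q$}
\big\||\nabla P_tf|\big\|_q\lesssim t^{-1/2}\|f\|_q,\qquad t>0 .
\end{equation}
By the spectral theorem, $(G_2)$ is always true. In the other two, $B_r$ and $B_R$
range over all concentric balls of radii $r\leq R$, and $\fint$ denotes an average.

\begin{definition}
For $\kappa\in(0,1)$, the De Giorgi property $(DG_{2,\kappa})$ is the estimate
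\[
\Big(\fint_{B_r}|\nabla f|^2d\mu\Big)^{1/2}\lesssim\Big(\frac Rr\Big)^\kappa
\Big[\Big(\fint_{B_R}|\nabla f|^2d\mu\Big)^{1/2}+R\,\|\cL f\|_{L^\infty(B_R)}\Big],
\qquad f\in\cD .
\]
\end{definition}

\begin{definition}
For $\eta\in(0,1]$, property $(H^\eta)$ means that for each $\lambda\in(0,\eta)$
there is $q\in[1,+\infty]$ such that
\begin{equation}\label{eq:H}
|B_r|^{-1/q}\Big\|P_{R^2}f-\fint_{B_r}P_{R^2}f\,d\mu\Big\|_{L^q(B_r)}
\lesssim\Big(\frac rR\Big)^\lambda|B_R|^{-1/q}\|f\|_q,\qquad f\in L^q .
\end{equation}
\end{definition}

It is shown in \cite{BCF} that the choice of $q$ does not matter, but we shall not
use this.

\subsection{Main results}

The theorem to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.5]{BCF}}]\label{thm:BCF}
Consider a doubling Dirichlet space with a ``carr\'e du champ'' on which
\eqref{VD} and \eqref{DUE} hold. Let $1<p<+\infty$ and $0<\alpha<1$. Each of the
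following implies $A(\alpha,p)$:
\begin{itemize}
\item[(a)] $p\leq2$, or $p>2$ and $\alpha<1-\nu(\frac12-\frac1p)$;
\item[(b)] $(G_{p_0})$ holds with $2<p_0<+\infty$, and either $p\leq p_0$, or
$p>p_0$ and $\alpha<1-\nu(\frac1{p_0}-\frac1p)$;
\item[(c)] $(G_{p_0})$ and $(DG_{2,\kappa})$ hold with $2<p_0\leq+\infty$ and
$0<\kappa<1$, and either $p\leq p_0$, or $p>p_0$ and
$\alpha<1-\kappa(1-\frac{p_0}p)$;
\item[(d)] $(H^\eta)$ holds with $\alpha<\eta\leq1$.
\end{itemize}
\end{theorem}

The argument gives more.

\begin{theorem}\label{thm:main}
In the same setting, assume $(G_{p_0})$ for some $p_0\in[2,+\infty]$. Let $\theta$
be any one of the numbers
\[
\max\Big(0,1-\frac\nu{p_0}\Big);\qquad
1-\kappa,\ \text{if $(DG_{2,\kappa})$ holds};\qquad
\eta,\ \text{if $(H^\eta)$ holds}.
\]
Let $1<p<+\infty$ and $0<\alpha<2$. Then $A(\alpha,p)$ holds if $2p\leq p_0$, and
also if
\[
2p>p_0\qquad\text{and}\qquad\alpha<2\theta+(1-\theta)\frac{p_0}p .
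\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:BCF} from Theorem \ref{thm:main}]
Take $p_0=2$ in (a) and (d). We may suppose $2p>p_0$. We have
\[
2\theta+(1-\theta)\frac{p_0}p\ \geq\ 1-(1-\theta)\Big(1-\frac{p_0}p\Big),
\]
and the right-hand side is at least $1$ when $p\leq p_0$. Let $p>p_0$. The first
choice of $\theta$ has $1-\theta\leq\nu/p_0$, which gives (a) and (b). The second
gives (c). The third gives (d), since the right-hand side is at least $\theta$.
\end{proof}

Section~\ref{sec:criterion} deduces $A(\alpha,p)$ from a smoothing estimate
$(O_q^\gamma)$. That estimate is proved for $q=p_0$ in Section~\ref{sec:G} and for
$q=+\infty$ in Section~\ref{sec:infty}. Theorem~\ref{thm:main} follows by
interpolation in Section~\ref{sec:end}. The other results of \cite{BCF}
(equivalence with Strichartz's functional, chain rules, paralinearisation) are not
considered here.

\section{Preliminaries and toolbox}

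From now on \eqref{VD} and \eqref{DUE} are in force, and $\beta:=\alpha/2\in(0,1)$.

\subsection{Kernel estimates}

We import three classical facts about Dirichlet spaces.
\begin{itemize}
\item[(F1)] The space $\cF\cap L^\infty$ is an algebra, on which
$\Upsilon(fg,h)=f\Upsilon(g,h)+g\Upsilon(f,h)$. Moreover
$|\Upsilon(f,g)|\leq|\nabla f||\nabla g|$. See \cite[Sections 1.4 and 3.2]{FOT}.
\item[(F2)] One has $P_t1=1$. For each ball $B$ of radius $r$ there is
$\chi\in\cF$ with $\mathbf 1_B\leq\chi\leq\mathbf 1_{2B}$ and
$|\nabla\chi|\leq1/r$. See \cite{S1} and \cite[Chapter 2]{GSC}.
\item[(F3)] If $T_t$ is $P_t$ or $t\cL P_t$, then $T_t$ has a kernel with
$|K_t(x,y)|\lesssim V(x,\sqrt t)^{-1}e^{-c\,d(x,y)^2/t}$ for some $c>0$. See
\cite[Section 4.2]{CS} for $P_t$, and \cite{Dav,S2} for its time derivative.
\end{itemize}
Let $\cM$ be the Hardy--Littlewood maximal operator, which is bounded on $L^q$ for
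$1<q\leq+\infty$. Summing (F3) over dyadic annuli gives
\begin{gather}
|T_tf|\lesssim\cM f,\label{eq:max}\\
\int_M|K_t(x,y)|\,d(x,y)^m\,d\mu(y)\lesssim t^{m/2}
\qquad\text{for each }m\geq0.\label{eq:moment}
\end{gather}
Summing it over a covering by balls of radius $\sqrt t$ with bounded overlap gives
\begin{equation}\label{eq:averages}
\|P_tw\|_\infty\lesssim\sup_{x\in M}\fint_{B(x,\sqrt t)}|w|\,d\mu .
\end{equation}

\subsection{Fractional powers}\label{sec:frac}

For $\eps>0$, the symmetric operator
\[
A_\eps f:=c_\beta\int_\eps^{+\infty}(f-P_tf)\,\frac{dt}{t^{1+\beta}},
\qquad c_\beta^{-1}:=\int_0^{+\infty}(1-e^{-t})\,\frac{dt}{t^{1+\beta}},
\]
is bounded on every $L^q$. If $\varphi\in\cT$, then $\varphi-P_t\varphi$ is
$O(\min(1,t))$ in $L^1\cap L^\infty$. Hence $A_\eps\varphi$ converges in
$L^1\cap L^\infty$ as $\eps\to0$, and the limit is $\cL^\beta\varphi$ by the
spectral theorem. The class $\cT$ is invariant under $P_t$. It contains
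$\frac1t\int_0^tP_s\psi\,ds$ for all $\psi\in L^1\cap L^\infty$ and $t>0$, so it
separates the points of $L^p+L^\infty$.

The next lemma rests on classical formulas of Marchaud type (compare \cite{BBW}).

\begin{lemma}\label{lem:frac}
Let $f\in W$ and $u=\cL^\beta f$. Then $|f-P_tf|\lesssim t^\beta\cM u$ for $t>0$,
and $A_\eps f\to u$ in $L^p$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The functions
\[
k(s):=\frac{s^{\beta-1}-(s-1)^{\beta-1}\mathbf 1_{s>1}}{\Gamma(\beta)},\qquad
\ell(s):=\frac1s\int_0^sk=\frac{s^\beta-(s-1)^\beta\mathbf 1_{s>1}}{\Gamma(1+\beta)\,s}
\]
are integrable on $(0,+\infty)$, both being $O(s^{\beta-2})$ at infinity. Their
Laplace transforms are $\lambda^{-\beta}(1-e^{-\lambda})$ and
$\int_\lambda^{+\infty}(1-e^{-z})z^{-1-\beta}dz$. In particular
$c_\beta\int\ell=1$. We claim that
\begin{equation}\label{eq:marchaud}
f-P_tf=t^\beta\int_0^{+\infty}k(s)P_{ts}u\,ds,\qquad
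A_\eps f=c_\beta\int_0^{+\infty}\ell(s)P_{\eps s}u\,ds .
\end{equation}
For $\varphi\in\cT$, the spectral theorem gives these identities with
$(\varphi,\cL^\beta\varphi)$ in place of $(f,u)$, and the integrals converge in
$L^1$. Pairing them with $f$ and using
$\langle f,P_s\cL^\beta\varphi\rangle=\langle P_su,\varphi\rangle$ proves
\eqref{eq:marchaud}. The lemma now follows from \eqref{eq:max} and the strong
continuity of $P_t$ on $L^p$.
\end{proof}

\subsection{Oscillations}

For $t>0$, put
\[
\osc_tf(x):=\Big(\int_Mp_t(x,y)\,|f(x)-f(y)|^2\,d\mu(y)\Big)^{1/2}.
\]
This is sublinear in $f$ and vanishes on constants. Since
$\osc_tf\leq|f|+(P_t(f^2))^{1/2}$,
\begin{equation}\label{eq:trivial}
\|\osc_tf\|_q\leq2\|f\|_q,\qquad 2\leq q\leq+\infty .
\end{equation}

\begin{definition}
Let $q\in[2,+\infty]$ and $\gamma\in[0,1]$. Property $(O_q^\gamma)$ is the estimate
\begin{equation}\tag{$O_q^\gamma$}
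\|\osc_t(P_sf)\|_q\lesssim(t/s)^{\gamma/2}\|f\|_q,
\qquad 0<t\leq s,\ f\in L^1\cap L^\infty .
\end{equation}
\end{definition}

By \eqref{eq:trivial}, $(O_\infty^0)$ always holds, and for finite $q$ the estimate
$(O_q^\gamma)$ extends by density to all $f\in L^q$.

\begin{lemma}\label{lem:convex}
The set of pairs $(1/q,\gamma)$ for which $(O_q^\gamma)$ holds is convex.
\end{lemma}

\begin{proof}
Fix $t\leq s$ and let $H=L^2(M,\mu)$. Then $\osc_t(P_sf)(x)$ is the norm in $H$ of
the vector $p_t(x,\cdot)^{1/2}\big(P_sf(x)-P_sf(\cdot)\big)$, which is linear in
$f$. Apply the Riesz--Thorin theorem for linear maps $L^q\to L^q(M;H)$.
\end{proof}

\section{The algebra property under $(O_q^\gamma)$}\label{sec:criterion}

The defect in the Leibniz rule will be measured by
\[
Jf:=\int_0^{+\infty}(\osc_tf)^2\,\frac{dt}{t^{1+\beta}} .
\]
This section proves the following criterion.

\begin{theorem}\label{thm:criterion}
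Let $0<\alpha<2$ and $1<p<+\infty$. Assume $(O_q^\gamma)$ for some $q,\gamma$ with
\[
\max(2,p)<q<2p\qquad\text{and}\qquad\gamma q>\alpha p .
\]
Then
\begin{equation}\label{eq:J}
\|Jf\|_p\lesssim\|f\|_\infty\|f\|_{p,\alpha},\qquad f\in\dot L^p_\alpha\cap L^\infty,
\end{equation}
and $A(\alpha,p)$ holds.
\end{theorem}

\begin{lemma}[Product formula]\label{lem:product}
If $f,g\in W$ and $Jf,Jg\in L^p$, then $fg\in W$ and
\begin{equation}\label{eq:product}
\|fg\|_{p,\alpha}\leq\|f\cL^\beta g\|_p+\|g\cL^\beta f\|_p
+c_\beta\|Jf\|_p^{1/2}\|Jg\|_p^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R_t(x):=\int p_t(x,y)(f(x)-f(y))(g(x)-g(y))\,d\mu(y)$. Expanding the product
and using $P_t1=1$, we find
\[
fg-P_t(fg)=f(g-P_tg)+g(f-P_tf)-R_t .
\]
Therefore
\[
A_\eps(fg)=fA_\eps g+gA_\eps f-c_\beta\int_\eps^{+\infty}R_t\,\frac{dt}{t^{1+\beta}} .
\]
By Cauchy--Schwarz,
$\int_0^{+\infty}|R_t|\,t^{-1-\beta}dt\leq(Jf)^{1/2}(Jg)^{1/2}\in L^p$.
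Lemma~\ref{lem:frac} and dominated convergence show that $A_\eps(fg)$ has a limit
in $L^p$, with norm at most the right-hand side of \eqref{eq:product}. This limit
is $\cL^\beta(fg)$, because
$\langle A_\eps(fg),\varphi\rangle=\langle fg,A_\eps\varphi\rangle\to
\langle fg,\cL^\beta\varphi\rangle$ for $\varphi\in\cT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
For a family of functions $(F_t)_{t>0}$, consider the norm
\[
N(F_t):=\Big(\int_0^{+\infty}\|F_t\|_q^q\,\frac{dt}{t^{1+\beta p}}\Big)^{1/q}.
\]
Estimate \eqref{eq:J} is the combination of the three inequalities
\begin{align}
N(f-P_tf)^q&\lesssim\|f\|_\infty^{q-p}\,\|f\|_{p,\alpha}^p,\label{eq:1}\\
N(\osc_tf)&\lesssim N(f-P_tf),\label{eq:2}\\
\|Jf\|_p^p&\lesssim\|f\|_\infty^{2p-q}\,N(\osc_tf)^q.\label{eq:3}
\end{align}
They use, in this order, the conditions $q>p$, $\gamma q>\alpha p$ and $2<q<2p$.

\medskip\noindent
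\emph{Proof of \eqref{eq:1}, for every $f\in W$.}
Put $a=\|f\|_\infty$ and $b=\cM(\cL^\beta f)(x)$. By Lemma~\ref{lem:frac},
$|f-P_tf|(x)\lesssim\min(a,t^\beta b)$. Splitting the integral at $t^\beta=a/b$ and
using $q>p$, we get
\[
\int_0^{+\infty}\min(a,t^\beta b)^q\,\frac{dt}{t^{1+\beta p}}\lesssim a^{q-p}b^p .
\]
Integrate in $x$ and apply the maximal theorem in $L^p$.

\medskip\noindent
\emph{Proof of \eqref{eq:2}.}
Suppose first that $f\in W\cap(\cC_0+\R)$. Put $F_t=f-P_tf$, which lies in
$L^p\cap L^\infty\subset L^q$ by Lemma~\ref{lem:frac}. For fixed $t$ we have the
telescoping sum
\[
f=F_t+\sum_{j=0}^{n-1}P_{2^jt}F_{2^jt}+P_{2^nt}f .
\]
The last term is negligible, in the sense that
\begin{equation}\label{eq:tail}
\osc_t(P_{2^nt}f)\to0\quad\text{a.e. as }n\to+\infty .
\end{equation}
Indeed, if $h\in(L^q\cap L^\infty)+\R$, then
$\sum_n\|\osc_t(P_{2^nt}h)\|_q<+\infty$ by $(O_q^\gamma)$, so \eqref{eq:tail} holds
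for $h$. Our $f$ is a uniform limit of such functions, and \eqref{eq:tail} passes to
uniform limits by \eqref{eq:trivial}. Sublinearity, \eqref{eq:trivial} and
$(O_q^\gamma)$ now give
\[
\|\osc_tf\|_q\lesssim\sum_{j\geq0}2^{-j\gamma/2}\|F_{2^jt}\|_q .
\]
A change of variable shows that $N(F_{2^jt})=2^{j\beta p/q}N(F_t)$. Since
$\beta p/q<\gamma/2$, the triangle inequality for $N$ yields \eqref{eq:2}.

For general $f\in\dot L^p_\alpha\cap L^\infty$, take $f_n$ as in \eqref{eq:approx}.
Fatou's lemma gives $N(\osc_tf)\leq\liminf N(\osc_tf_n)$, while \eqref{eq:1}
applied to $f_n-f$ gives $N(f_n-P_tf_n)\to N(f-P_tf)$. So \eqref{eq:2} holds
for $f$.

\medskip\noindent
\emph{Proof of \eqref{eq:3}.}
By homogeneity we may take $\|f\|_\infty=1/2$. Fix $x$ and set
$\phi(\tau):=\osc_tf(x)$, where $\tau=t^{-\beta}$. Then $0\leq\phi\leq1$,
$\beta Jf(x)=\int_0^{+\infty}\phi^2\,d\tau$, and
\[
I:=\int_0^{+\infty}\phi^q\,\tau^{p-1}\,d\tau
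=\beta\int_0^{+\infty}(\osc_tf(x))^q\,\frac{dt}{t^{1+\beta p}} .
\]
For any $T>0$, H\"older's inequality on $(T,+\infty)$ gives
\[
\int_0^{+\infty}\phi^2\,d\tau
\leq T+I^{2/q}\Big(\int_T^{+\infty}\tau^{-\frac{2p-2}{q-2}}\,d\tau\Big)^{1-2/q}
\lesssim T+I^{2/q}\,T^{1-2p/q},
\]
the integral being finite because $2<q<2p$. Choosing $T=I^{1/p}$, we obtain
$(Jf(x))^p\lesssim I$, which is also obvious if $I$ is $0$ or $+\infty$.
Integration in $x$ proves \eqref{eq:3}.

\medskip\noindent
\emph{Conclusion.}
Let $f,g\in\dot L^p_\alpha\cap L^\infty$. By \eqref{eq:J},
\[
\|Jf\|_p^{1/2}\|Jg\|_p^{1/2}\lesssim
\big(\|f\|_{p,\alpha}\|g\|_\infty\big)^{1/2}\big(\|f\|_\infty\|g\|_{p,\alpha}\big)^{1/2}.
\]
Thus Lemma~\ref{lem:product} gives $fg\in W$ and the Leibniz inequality.

Finally, let $f_n,g_n$ approximate $f,g$ as in \eqref{eq:approx}. The products
$f_ng_n$ belong to $W\cap(\cC_0+\R)$, are uniformly bounded and tend to $fg$ a.e.
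Write $f_ng_n-fg=(f_n-f)g_n+f(g_n-g)$ and apply \eqref{eq:product} to both
products. The terms containing $J$ tend to $0$ by \eqref{eq:J}, and the others by
\eqref{eq:approx} and dominated convergence. Hence
$\|f_ng_n-fg\|_{p,\alpha}\to0$ and $fg\in\dot L^p_\alpha\cap L^\infty$.
\end{proof}

\begin{rem}\label{rem:conventions}
All we used about $\cC_0+\R$ is that it is an algebra contained in the uniform
closure of $(L^q\cap L^\infty)+\R$. It can therefore be replaced by $\cC_0$,
$\cC_0\cap\cF$, $L^p\cap L^\infty$ or $(L^p\cap L^\infty)+\R$. One can also require
uniform convergence in \eqref{eq:approx}, since it is inherited by $f_ng_n$. This
covers the completions for the norm $\|\cdot\|_{p,\alpha}+\|\cdot\|_\infty$.
\end{rem}

\section{Oscillation estimates under $(G_q)$}\label{sec:G}

\begin{proposition}\label{prop:G}
For $2\leq q\leq+\infty$, $(G_q)$ implies $(O_q^1)$.
\end{proposition}

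We obtain this from the next lemma, which is based on the usual semigroup formula
for the variance (see \cite[Section 4.7]{BGL}).

\begin{lemma}\label{lem:variance}
For $2\leq q\leq+\infty$, $0<t\leq s$ and $f\in L^1\cap L^\infty$,
\[
\|\osc_t(P_sf)\|_q^2\lesssim\Big(\frac ts\Big)^2\|f\|_q^2
+\int_0^t\big\|P_{t-\tau}\big(|\nabla P_{s+\tau}f|^2\big)\big\|_{q/2}\,d\tau .
\]
\end{lemma}

\begin{proof}
Let $h=P_sf$ and $\varphi\in L^1\cap L^\infty$. The functions $v=P_\tau h$ and
$\psi=P_{t-\tau}\varphi$ are uniformly bounded. As $L^2$-valued functions of $\tau$
they are continuous on $[0,t]$ and of class $C^1$ on $(0,t)$. By (F1),
\[
\frac d{d\tau}\int_Mv^2\psi\,d\mu=-2\cE(v,v\psi)+\cE(v^2,\psi)
=-2\int_M|\nabla v|^2\psi\,d\mu .
\]
Integrating in $\tau$ gives, since $\varphi$ is arbitrary,
\[
P_t(h^2)-(P_th)^2=2\int_0^tP_{t-\tau}\big(|\nabla P_\tau h|^2\big)\,d\tau .
\]
Now $(\osc_th)^2=(h-P_th)^2+P_t(h^2)-(P_th)^2$. Take $L^{q/2}$ norms, and note that
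$\|h-P_th\|_q\leq t\|\cL P_sf\|_q\lesssim(t/s)\|f\|_q$ by \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:G}]
Since $P_{t-\tau}$ contracts $L^{q/2}$, the integrand in Lemma~\ref{lem:variance}
is at most $\||\nabla P_{s+\tau}f|\|_q^2\lesssim s^{-1}\|f\|_q^2$.
\end{proof}

This is all that Theorem~\ref{thm:main} requires when $\theta=0$. The next section
provides the positive values of $\theta$.

\section{The case $q=+\infty$ via localisation}\label{sec:infty}

\begin{proposition}\label{prop:infty}
Property $(O_\infty^\gamma)$ holds
\begin{itemize}
\item[(i)] for $\gamma=1-\kappa$, under $(DG_{2,\kappa})$;
\item[(ii)] for $0<\gamma<1-\nu/p_0$, under $(G_{p_0})$ with $2\leq p_0<+\infty$;
\item[(iii)] for $0<\gamma<\eta$, under $(H^\eta)$.
\end{itemize}
\end{proposition}

The localisation arguments below are of a standard kind; compare
\cite[Appendix A]{BCF} for (iii).

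\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
If $v\in\cD\cap L^\infty$ and $B$ is a ball of radius $r$, then
\[
\Big(\fint_B|\nabla v|^2d\mu\Big)^{1/2}\lesssim
r^{-1}\|v\|_{L^\infty(2B)}+r\|\cL v\|_{L^\infty(2B)} .
\]
\end{lemma}

\begin{proof}
Take $\chi$ as in (F2) and expand $\cE(v,\chi^2v)$ by (F1):
\begin{align*}
\int\chi^2|\nabla v|^2d\mu
&=\int\chi^2v\,\cL v\,d\mu-2\int\chi v\,\Upsilon(v,\chi)\,d\mu\\
&\leq\int_{2B}|v\,\cL v|\,d\mu+\frac12\int\chi^2|\nabla v|^2d\mu
+\frac2{r^2}\int_{2B}v^2d\mu .
\end{align*}
Absorb the middle term and use $|2B|\lesssim|B|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infty}]
Let $f\in L^1\cap L^\infty$ with $\|f\|_\infty\leq1$. Below, $s>0$ is arbitrary,
$B=B(x,r)$ is any ball with $r\leq\sqrt s$, and $\rho:=\sqrt s/r\geq1$.

For (i) and (ii) it is enough to show that
\begin{equation}\label{eq:morrey}
\Big(\fint_B|\nabla P_sf|^2d\mu\Big)^{1/2}\lesssim s^{-1/2}\rho^{1-\gamma}.
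\end{equation}
Indeed, apply \eqref{eq:morrey} at time $s+\tau\in[s,2s]$ on balls of radius
$\sqrt{t-\tau}$. Then Lemma~\ref{lem:variance} and \eqref{eq:averages} give, for
$t\leq s$,
\[
\|\osc_t(P_sf)\|_\infty^2\lesssim\Big(\frac ts\Big)^2
+\int_0^t\frac1s\Big(\frac s{t-\tau}\Big)^{1-\gamma}d\tau
\lesssim\Big(\frac ts\Big)^\gamma .
\]

\medskip\noindent
(i) Apply $(DG_{2,\kappa})$ to $P_sf$ with $R=\sqrt s$. We have
$\|P_sf\|_\infty+s\|\cL P_sf\|_\infty\lesssim1$ by \eqref{eq:max}. Together with
Lemma~\ref{lem:cacc} on $B(x,\sqrt s)$, this bounds the bracket in
$(DG_{2,\kappa})$ by a multiple of $s^{-1/2}$, and \eqref{eq:morrey} follows.

\medskip
For (ii) and (iii), given $\eps>0$, put $B^*:=B(x,4\rho^\eps\sqrt s)$ and split
$f=f_1+f_2$ with $f_1=f\mathbf 1_{B^*}$. The distance from $2B$ to
$M\setminus B^*$ is at least $\rho^\eps\sqrt s$. Hence \eqref{eq:moment} with
$m=1/\eps$ gives
\begin{equation}\label{eq:far}
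|P_sf_2|+s|\cL P_sf_2|\lesssim\rho^{-1}\qquad\text{a.e. on }2B .
\end{equation}

\medskip\noindent
(ii) Choose $\eps$ with $(1+\eps)\nu/p_0=1-\gamma$. By Jensen's inequality,
$(G_{p_0})$ and \eqref{VD},
\[
\Big(\fint_B|\nabla P_sf_1|^2d\mu\Big)^{1/2}
\lesssim s^{-1/2}\Big(\frac{|B^*|}{|B|}\Big)^{1/p_0}\lesssim s^{-1/2}\rho^{1-\gamma}.
\]
By Lemma~\ref{lem:cacc} and \eqref{eq:far}, the same average for $f_2$ is at most a
multiple of $(r^{-1}+r/s)\rho^{-1}\leq2s^{-1/2}$. This proves \eqref{eq:morrey}.

\medskip\noindent
(iii) Choose $\lambda\in(\gamma,\eta)$ and $\eps=(\lambda-\gamma)/\nu$, and write
$v=P_sf$. Using Jensen's inequality and \eqref{eq:H} for $f_1$, and \eqref{eq:far}
for $f_2$, we get
\[
\fint_B\Big|v-\fint_Bv\,d\mu\Big|\,d\mu
\lesssim\rho^{-\lambda}\Big(\frac{|B^*|}{V(x,\sqrt s)}\Big)^{1/q}+\rho^{-1}
\lesssim\rho^{-\lambda+\eps\nu}=\Big(\frac r{\sqrt s}\Big)^\gamma .
\]
As $|v|\leq1$, the resulting bound also holds for $r>\sqrt s$.

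We finish with Campanato's argument. Let $x\neq y$ be Lebesgue points of $v$ and
$r=d(x,y)$. By doubling, the averages of $v$ over $B(x,2^{1-j}r)$ and
$B(x,2^{-j}r)$ differ by $O\big((2^{-j}r/\sqrt s)^\gamma\big)$. Summing over
$j\geq0$ shows that $v(x)$ is within $O\big((r/\sqrt s)^\gamma\big)$ of the average
over $B(x,2r)$. The same holds for $v(y)$, through the chain
$B(x,2r)\supset B(y,r)\supset B(y,r/2)\supset\cdots$. Thus
\[
|v(x)-v(y)|\lesssim\big(d(x,y)/\sqrt s\big)^\gamma\qquad\text{for a.e. }x,y,
\]
and \eqref{eq:moment} with $m=2\gamma$ gives $\osc_tv\lesssim(t/s)^{\gamma/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} via interpolation}\label{sec:end}

Proposition~\ref{prop:G} gives $(O_2^1)$ and $(O_{p_0}^1)$.

Suppose $2p\leq p_0$. By Lemma~\ref{lem:convex}, $(O_q^1)$ holds for all
$q\in[2,2p]$. Theorem~\ref{thm:criterion} applies with $\gamma=1$ and any $q$ such
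that $\max(2,p,\alpha p)<q<2p$.

Suppose $2p>p_0$. If $\theta=0$, then $(O_\infty^{\theta'})$ holds with
$\theta'=0$. If $\theta>0$, it holds for every $\theta'\in(0,\theta)$ by
Proposition~\ref{prop:infty}. For $p_0<q<+\infty$, Lemma~\ref{lem:convex} then
gives $(O_q^\gamma)$ with
\[
\gamma q=p_0+\theta'(q-p_0).
\]
As $q$ increases to $2p$ and $\theta'$ tends to $\theta$, this quantity tends to
$2\theta p+(1-\theta)p_0$, which exceeds $\alpha p$ by assumption. So we can choose
$\theta'$ and $q\in(\max(p_0,p),2p)$ with $\gamma q>\alpha p$, and
Theorem~\ref{thm:criterion} gives $A(\alpha,p)$.\qed

\end{document}
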